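\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mbbC}{\mathbb{C}}
\newcommand{\mbbI}{\mathbb{I}}
\newcommand{\mbbQ}{\mathbb{Q}}
\newcommand{\mbbZ}{\mathbb{Z}}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Indicators and rank-finiteness in odd dimension]{Frobenius-Schur indicators and rank-finiteness for fusion categories of odd dimension}
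\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the rank-finiteness problem for fusion categories that need not be
  braided. For every number field $L$ and every $r$, we prove that only finitely
  many spherical fusion categories of rank $r$ and odd global dimension have all
  their dimensions in $L$. The field may be allowed to vary over all fields of
  prime degree or of prime power conductor. We also prove Bruillard's conjecture
  on the cyclotomic field containing the dimensions of a premodular category.
\end{abstract}

\maketitle

\section{Introduction}
  Landau proved that only finitely many finite groups have a given number of
  irreducible representations. Ostrik asked in \cite{O1} whether the same holds
  for fusion categories with a given number of simple objects. This
  \textit{rank-finiteness problem} underlies the program of classification by
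  rank, of which Bruillard's work on premodular categories of rank 4 \cite{Br}
  is one step.

  The answer is known to be positive for weakly integral categories \cite{ENO},
  for modular categories \cite{BNRW}, and for all braided fusion categories
  \cite{JMNR}. Complete answers without integrality or braiding are available in
  rank 2 \cite{O1}, for pivotal categories of rank 3 \cite{O3}, and, by recent
  work of Dong, Palcoux and Plessis, for pivotal categories of rank 4
  \cite{DPP}.

  The proof for modular categories has two steps. The Galois action bounds the
  primes dividing the dimension, and an $S$-unit equation then bounds the
  dimension itself. For a general fusion category the first step is not
  available, because the Galois group acts on the Drinfeld center, whose rank is
  not under control. Fixing the field that contains the dimensions does not
  restore it. For example, the rings with $X^{2}=1+mX$ and $m=1,4,11,29,\ldots$
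  all have dimensions in $\mbbQ(\sqrt5)$, and infinitely many primes divide
  their global dimensions.

  We obtain finiteness in every rank with no braiding, no integrality, and no
  bound on the primes. Say that a spherical fusion category is \textit{odd} if
  the norm of its global dimension is odd. The even parts of the Haagerup and
  extended Haagerup subfactors are examples \cite{EG,GM}.

  \begin{thm*}
    Let $L$ be a number field and $r$ a positive integer. Up to equivalence,
    only finitely many odd spherical fusion categories of rank $r$ have all
    their dimensions in $L$.
  \end{thm*}

  In several cases the field need not be fixed. Finiteness holds for all odd
  categories of rank $r$ whose dimensions generate a field of prime degree or of
  prime power conductor, for those with at most three self-dual simple objects,
  and for all odd categories of rank at most 5. For quadratic fields we get the
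  explicit bound $\FPdim(\mcC)\leq r^{2(2r)^{r}}$. These statements are collected
  in Theorem \ref{Main}. They do not settle Ostrik's question in full: even
  dimension, and odd dimension with an unrestricted field, are not covered.

  The main tool is a formula for the Frobenius-Schur indicators in terms of the
  characters $\chi_{E}$ and formal codegrees $f_{E}$ of the Grothendieck ring.
  For $n$ prime to the Frobenius-Schur exponent,
  \begin{equation*}
    \nu_{n}(X)=\sum_{E}\frac{\chi_{E}(X)}{\sigma_{n}^{-1}(f_{E})},
  \end{equation*}
  where $\sigma_{n}$ raises roots of unity to the $n^{\text{th}}$ power.
  Moreover, these indicators are the multiplicities of an actual object. The
  Frobenius-Perron theorem and a gcd estimate of Corvaja and Zannier \cite{CZ}
  show that, in a minimal counterexample, these objects generate proper
  subcategories for at least half of the Galois group. The bound
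  $|\nu_{2}(X)|\leq1$ controls the other half.

  The use of formal codegrees together with the first two indicators is due to
  Ostrik \cite{O1,O3} and is developed further in \cite{La,Sc1,DPP}. The
  indicator formula is a consequence of the Galois symmetry of \cite{CG,DLN}.
  Closely related identities occur in \cite{DLN,NSW}, see also \cite{Sc2}, and
  we claim novelty only for the way it is used.

  Galois symmetry of the center also answers a question left open in \cite{Br}.
  It is conjectured there that the dimensions of a premodular category lie in
  $\mbbZ[\zeta_{2m}]$, where $m$ is the order of its $T$-matrix. Theorem
  \ref{Cyclotomic} proves this for the entire $S$-matrix. For other recent work
  on Galois actions in the braided setting see \cite{Sc3}.

  Section 2 collects the results that we quote. Section 3 contains the indicator
  formula, its consequences in odd dimension, and the proof of Bruillard's
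  conjecture. Rank-finiteness is treated in Section 4.

\section{Preliminaries}
  Throughout, $\mcC$ is a spherical fusion category over $\mbbC$ of rank
  $r\geq2$, with unit $\mbbI$, simple objects $\Irr(\mcC)$, dimensions $d_{X}$
  and Grothendieck ring $\Gr(\mcC)$. We refer to \cite{EGNO} for the basic
  theory. A bound on $\FPdim(\mcC)$ leaves finitely many Grothendieck rings, and
  hence finitely many categories by Ocneanu rigidity \cite{ENO}. So in each
  finiteness statement it suffices to bound $\FPdim(\mcC)$.

  \subsection{Formal codegrees}
    Let $\mcE$ be the set of irreducible representations of the semisimple
    algebra $\Gr(\mcC)\otimes\mbbC$, and let $\tau$ be the functional giving the
    coefficient of $\mbbI$. The \textit{formal codegrees} $f_{E}$ of \cite{O2}
    are determined by
    \begin{equation}
      \label{Plancherel}
      \tau=\sum_{E\in\mcE}\frac{\chi_{E}}{f_{E}},\qquad\text{so that}\qquad
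      \sum_{E\in\mcE}\frac{\dim E}{f_{E}}=1.
    \end{equation}
    They are positive algebraic integers, and Galois conjugation of
    representations gives $\sigma(f_{E})=f_{\sigma E}$. They satisfy
    $\sum_{X}|\chi_{E}(X)|^{2}=f_{E}\dim E$. We write $P$ for the
    one-dimensional representation $\FPdim$. Then
    \begin{equation}
      \label{Size}
      f_{P}=\FPdim(\mcC),\qquad 1\leq f_{E}\leq r\FPdim(\mcC).
    \end{equation}

    The \textit{dimension field} of $\mcC$ is $K=\mbbQ(d_{X}:X\in\Irr(\mcC))$.
    It is a real abelian field, and it contains every $f_{E}$
    \cite[Corollary 2.15]{O3}. We put $G=\Gal(K/\mbbQ)$. The conjugates of the
    dimension character are distinct members of $\mcE$, so $|G|\leq r$.

  \subsection{The Drinfeld center}
    The center $\mcZ=\mcZ(\mcC)$ is a modular category of dimension
    $\dim(\mcC)^{2}$, and both of its Gauss sums equal $\dim(\mcC)$. Let
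    $S=\tilde{S}/\dim(\mcC)$ and $T=\diag(\theta_{W})$ be its modular datum, with
    the unit object indexed by $0$. The matrix $S$ is symmetric and unitary,
    $(ST)^{3}=S^{2}$, and $S_{0W}=d_{W}/\dim(\mcC)$ lies in $K$. The balancing
    relation and the Verlinde formula read
    \begin{equation}
      \label{BalancingVerlinde}
      \theta_{V}\theta_{W}S_{VW}=\sum_{U}N_{V^{*}W}^{U}\theta_{U}S_{0U},\qquad
      N_{VV'}^{U}=\sum_{W}\frac{S_{VW}S_{V'W}\overline{S_{UW}}}{S_{0W}}.
    \end{equation}
    The characters of $\Gr(\mcZ)$ are the maps $\phi_{W}(V)=S_{VW}/S_{0W}$, and
    they are pairwise distinct.

    Let $F:\mcZ\to\mcC$ be the forgetful functor and put
    $b_{W,X}=\dim\Hom(F(W),X)$. By \cite[Theorem 2.13]{O3}, the simple objects
    $W$ with $b_{W,\mbbI}\neq0$ are in bijection with $\mcE$, and the object
    $Z_{E}$ attached to $E$ satisfies
    \begin{equation}
      \label{Induction}
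      b_{Z_{E},\mbbI}=\dim E,\qquad S_{0,Z_{E}}=1/f_{E}.
    \end{equation}

  \subsection{Indicators and the exponent}
    The indicators $\nu_{n}$ are additive, and they do not change when computed
    in a fusion subcategory. One has $\nu_{n}(\mbbI)=1$ and
    $\nu_{1}(X)=\dim\Hom(\mbbI,X)$. For simple $X$, the value $\nu_{2}(X)$ is
    $\pm1$ if $X$ is self-dual and $0$ otherwise. Ng and Schauenburg \cite{NS1}
    proved that
    \begin{equation}
      \label{NS}
      \nu_{n}(X)=\sum_{W\in\Irr(\mcZ)}S_{0W}\,\theta_{W}^{n}\,b_{W,X}.
    \end{equation}
    For simple objects of the modular category $\mcZ$ there is also Bantay's
    formula \cite{Ban,NS1},
    \begin{equation}
      \label{Bantay}
      \nu_{2}(U)=\sum_{V,V'}N_{VV'}^{U}S_{0V}S_{0V'}\,\theta_{V}^{2}\theta_{V'}^{-2}.
    \end{equation}

    The \textit{Frobenius-Schur exponent} $N$ of $\mcC$ is the order of $T$. The
    equality $\nu_{n}(X)=d_{X}$ holds for all $X$ exactly when $N$ divides $n$
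    \cite{NS1}. Hence the exponent of a fusion subcategory divides $N$. By the
    Cauchy theorem of \cite{BNRW}, $N$ and the norm of $\dim(\mcC)$ have the same
    prime divisors. Thus $\mcC$ is odd if and only if $N$ is odd, and fusion
    subcategories of odd categories are odd.

  \subsection{Galois symmetry}
    For $n$ prime to $N$, let $\sigma_{n}$ be the automorphism
    $\zeta_{N}\mapsto\zeta_{N}^{n}$ of $\mbbQ(\zeta_{N})$. We use the following
    facts from \cite{NS2} and \cite[Theorem II]{DLN}. The assignment
    \begin{equation*}
      \rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=S,\qquad
      \rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=T
    \end{equation*}
    is a representation of $\SL(2,\mbbZ/N\mbbZ)$ with entries in
    $\mbbQ(\zeta_{N})$. For $\sigma=\sigma_{n}$ there are a permutation
    $\hat\sigma$ of $\Irr(\mcZ)$ and signs $\epsilon_{\sigma}$ such that
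    \begin{equation}
      \label{Galois}
      \sigma(S_{VW})=\epsilon_{\sigma}(V)S_{\hat\sigma V,W},\qquad
      \theta_{\hat\sigma V}=\theta_{V}^{n^{2}}.
    \end{equation}
    The signed permutation matrix $\sigma(S)S^{-1}$ is the image under $\rho$ of
    a diagonal matrix whose entries are $n$ and $n^{-1}$ in some order.

    By \eqref{NS} with $n=N$, the numbers $S_{0W}$ generate $K$. In particular
    $K\subset\mbbQ(\zeta_{N})$, and we also write $\sigma_{n}$ for its
    restriction to $K$. When $\mcC$ is odd, $\sigma_{2}\in G$ is the Frobenius
    element at $2$.

\section{Frobenius-Schur indicators}
  We first record two identities in the center.

  \begin{proposition}
    For $V,W\in\Irr(\mcZ)$, $X\in\Irr(\mcC)$ and $n$ prime to $N$,
    \begin{align}
      \label{STnS}
      (ST^{n}S)_{VW}&=\sigma_{n}^{-1}\left(\theta_{V}^{-1}\theta_{W}^{-1}S_{VW}\right),\\
      \label{STb}
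      \sum_{U}S_{VU}\,\theta_{U}\,b_{U,X}&=\theta_{V}^{-1}b_{V,X}.
    \end{align}
    Moreover $\theta_{Z_{E}}=1$ for every $E\in\mcE$.
  \end{proposition}
  \begin{proof}
    Apply $\sigma=\sigma_{n}^{-1}$ to $STS=T^{-1}ST^{-1}$. By \eqref{Galois} and
    the symmetry of $S$, the term $S_{VU}\theta_{U}S_{UW}$ is sent to
    $S_{V,\hat\sigma U}\theta_{\hat\sigma U}^{n}S_{\hat\sigma U,W}$. This gives
    \eqref{STnS}.

    Next, Frobenius reciprocity gives
    \begin{equation*}
      \sum_{U}N_{V^{*}U}^{W}b_{U,X}=\dim\Hom(F(V)\otimes F(W),X)=b_{W,F(V)^{*}\otimes X}.
    \end{equation*}
    The balancing relation and \eqref{NS} therefore yield
    \begin{equation*}
      \theta_{V}\sum_{U}S_{VU}\theta_{U}b_{U,X}
      =\sum_{W}S_{0W}\theta_{W}b_{W,F(V)^{*}\otimes X}
      =\nu_{1}(F(V)^{*}\otimes X)=b_{V,X}.
    \end{equation*}

    Finally, \eqref{NS} and \eqref{Induction} give
    $1=\nu_{1}(\mbbI)=\sum_{E}\theta_{Z_{E}}\dim E/f_{E}$. The weights
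    $\dim E/f_{E}$ are positive and sum to $1$, so each $\theta_{Z_{E}}$ is $1$.
  \end{proof}

  \begin{theorem}
    \label{IndicatorObject}
    For each $\sigma\in G$ there is a simple self-dual object $V_{\sigma}$ of
    $\mcZ$ with $S_{V_{\sigma},W}=\sigma(S_{0W})$ for all $W$. These objects are
    pairwise non-isomorphic and have the following properties.
    \begin{enumerate}
      \item If $\sigma=\sigma_{n}^{-1}$ with $n>0$ prime to $N$, then
        $F(V_{\sigma})=\bigoplus_{X}\nu_{n}(X)\,X$.
      \item The class of $F(V_{\sigma})$ acts on $E\in\mcE$ by the scalar
        $\lambda_{\sigma}(E):=f_{E}/\sigma(f_{E})$.
      \item Each $\lambda_{\sigma}(E)$ is a totally positive unit of $K$, and
        \begin{equation}
          \label{PF}
          \lambda_{\sigma}(E)\leq\lambda_{\sigma}(P)=\FPdim(V_{\sigma})\leq\FPdim(\mcC).
        \end{equation}
    \end{enumerate}
    In particular $\nu_{n}(X)=\sum_{E}\chi_{E}(X)/\sigma_{n}^{-1}(f_{E})$ for
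    $n>0$ prime to $N$.
  \end{theorem}
  \begin{proof}
    Lift $\sigma$ to $\sigma_{n}^{-1}$ and put $V=\hat\sigma(0)$ and
    $\epsilon=\epsilon_{\sigma}(0)$. Then $\theta_{V}=1$ and
    $\sigma_{n}(S_{VW})=\epsilon S_{0W}$. Applying $\sigma_{n}$ to \eqref{STb}
    and comparing with \eqref{NS}, we find $\epsilon\,\nu_{n}(X)=b_{V,X}$. The
    case $X=\mbbI$ shows that $\epsilon=1$. So $V_{\sigma}=V$ has the required
    row of $S$ and satisfies (1). That row determines $V$ and does not depend on
    the lift. It is real, so $V$ is self-dual. It also determines $\sigma$,
    because the $S_{0W}$ generate $K$.

    For $z\in\Gr(\mcZ)$ the element $F(z)$ is central, so it acts on $E$ by a
    scalar $\omega_{E}(z)$. Since the $Z_{E}$ have trivial twist, \eqref{STb}
    with $X=\mbbI$ says that the vector $(b_{W,\mbbI})_{W}$ is fixed by $S$.
    Together with \eqref{Induction} and \eqref{Plancherel} this gives
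    \begin{equation*}
      \sum_{E}\frac{\dim E}{f_{E}}\,\phi_{Z_{E}}(z)=\tau(F(z))
      =\sum_{E}\frac{\dim E}{f_{E}}\,\omega_{E}(z).
    \end{equation*}
    The characters on the left are distinct, both sums have the same number of
    terms, and all coefficients are positive. By linear independence of
    characters, each $\omega_{E}$ equals some $\phi_{Z_{E'}}$ with
    $\dim E/f_{E}=\dim E'/f_{E'}$. In particular $f_{E}/f_{E'}$ is rational, and
    \begin{equation*}
      \omega_{E}(V_{\sigma})=\frac{\sigma(S_{0,Z_{E'}})}{S_{0,Z_{E'}}}
      =\frac{f_{E'}}{\sigma(f_{E'})}=\frac{f_{E}}{\sigma(f_{E})}.
    \end{equation*}
    This is (2).

    The number $\lambda_{\sigma}(E)$ is thus an eigenvalue of the fusion matrix
    of $F(V_{\sigma})$. So it is an algebraic integer and is at most
    $\FPdim(V_{\sigma})$. Its inverse is $\lambda_{\sigma^{-1}}(\sigma E)$, so it
    is a unit. It is totally positive because $f_{E}$ is. The last inequality in
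    \eqref{PF} follows from \eqref{Size}. Finally, self-duality gives
    $\nu_{n}(X)=\tau(F(V_{\sigma})X)$, and we expand this by \eqref{Plancherel}.
  \end{proof}

  When $\mcC$ is odd we may take $n=2$, where the indicators are bounded. Part
  (2) of the next statement goes back to the conformal field theory literature,
  see \cite{CG}. We include the short proof.

  \begin{corollary}
    \label{Odd}
    Let $\mcC$ be odd, with $s$ self-dual simple objects, and put
    $V=V_{\sigma_{2}^{-1}}$.
    \begin{enumerate}
      \item We have $\sigma_{2}(f_{E})\leq s\,f_{E}^{2}$ for every $E\in\mcE$.
      \item Every $V_{\sigma}$ is a summand of $V\otimes V$.
      \item We have $[K:\mbbQ]\leq s$. If $\sigma_{2}$ acts trivially on $K$,
        then $K=\mbbQ$.
    \end{enumerate}
  \end{corollary}
  \begin{proof}
    By Theorem \ref{IndicatorObject} and \eqref{Plancherel},
    \begin{equation}
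      \label{Parseval}
      s=\sum_{X}\nu_{2}(X)^{2}=\tau(F(V)^{2})
      =\sum_{E}\dim E\,\frac{f_{E}}{\sigma_{2}^{-1}(f_{E})^{2}}.
    \end{equation}
    All terms are positive, and the term indexed by $\sigma_{2}E$ gives (1).

    Substituting the Verlinde formula into \eqref{Bantay} gives
    \begin{equation*}
      \nu_{2}(U)=\sum_{W}\frac{(ST^{2}S)_{0W}\,(ST^{-2}S)_{0W}\,\overline{S_{UW}}}{S_{0W}}.
    \end{equation*}
    The automorphisms $\sigma_{2}$ and $\sigma_{-2}$ differ by complex
    conjugation. So by \eqref{STnS} the product of the first two factors is
    $\sigma_{2}^{-1}(S_{0W})^{2}=S_{VW}^{2}$. Hence $\nu_{2}(U)=N_{VV}^{U}$. The
    left side is nonzero for the self-dual object $U=V_{\sigma}$, which proves
    (2).

    Each $F(V_{\sigma})$ contains $\mbbI$, so (2) gives
    $|G|\leq\tau(F(V)^{2})=s$. If $\sigma_{2}$ is trivial on $K$, then $s=1$ by
    \eqref{Parseval} and \eqref{Plancherel}, and so $|G|=1$.
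  \end{proof}

  Since $s\leq r$, iterating (1) gives
  \begin{equation}
    \label{Iterate}
    r\,\sigma_{2}^{k}(f_{E})\leq(rf_{E})^{2^{k}}\qquad(k\geq0)
  \end{equation}
  in every odd category.

  \begin{remark}
    The Haagerup category of rank 6 has four self-dual simple objects. Its formal
    codegrees are $f_{\pm}=(39\pm9\sqrt{13})/2$, and $3$ for the two-dimensional
    representation. As $2$ is inert in $\mbbQ(\sqrt{13})$, equation
    \eqref{Parseval} becomes $f_{+}/f_{-}^{2}+f_{-}/f_{+}^{2}+2/3=4$.
  \end{remark}

  We end this section with the conjecture of \cite{Br}. It is not used in
  Section 4.

  \begin{theorem}
    \label{Cyclotomic}
    Let $\mcB$ be a premodular category whose $T$-matrix has order $m$. Then all
    entries $\tilde{s}_{ab}$ of its $S$-matrix, and in particular all dimensions,
    lie in $\mbbZ[\zeta_{2m}]$. If the twist is trivial on the M\"uger center
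    $\mcB'$, they lie in $\mbbZ[\zeta_{m}]$.
  \end{theorem}
  \begin{proof}
    Simple objects $\gamma$ of $\mcB'$ have $\theta_{\gamma}=\pm1$ and
    $d_{\gamma}\in\mbbZ$ \cite{De}. Put $k=1$ if all $\theta_{\gamma}$ equal $1$,
    and $k=2$ otherwise. Then $k$ divides $m$.

    We use the notation of Section 2 for $\mcZ=\mcZ(\mcB)$. This category
    contains $\mcB$ and $\mcB^{\mathrm{rev}}$ as each other's centralizers, and
    they intersect in $\mcB'$. By \cite{Mu}, the centralizer of $\mcB'$ in $\mcZ$
    is the subcategory $\mcD$ generated by $\mcB$ and $\mcB^{\mathrm{rev}}$. The
    twist is multiplicative on pairs of objects that centralize each other.
    Hence $\theta_{W}^{m}=1$ for all $W\in\Irr(\mcD)$.

    On $\Gr(\mcZ)\otimes\mbbC$, let $\Pi$ be the coordinate projection onto the
    span of $\Irr(\mcD)$, and let $Q$ be multiplication by the idempotent
    \begin{equation*}
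      e=\frac{1}{\dim(\mcB')}\sum_{\gamma\in\Irr(\mcB')}d_{\gamma}\,\gamma.
    \end{equation*}
    By \cite{Mu}, $\phi_{W}(e)$ is $1$ for $W\in\mcD$ and $0$ otherwise. The
    Verlinde formula gives $QS=S\Pi$, and transposing gives $SQ=\Pi S$. So the
    intersection $Y$ of the images of $\Pi$ and $Q$ is stable under $S$. If
    $W\in\Irr(\mcD)$, every summand of $\gamma\otimes W$ lies in $\mcD$ and has
    twist $\theta_{\gamma}\theta_{W}$. So $T^{k}$ commutes with $Q$ on the image
    of $\Pi$, and $Y$ is stable under $T^{k}$. Also $T^{m}$ acts trivially on $Y$.

    Write $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and
    $l(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. Let
    $\Gamma$ be the subgroup of $\SL(2,\mbbZ/kmN\mbbZ)$ generated by
    $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $u(k)$. It
    contains $l(k)$ and acts on $Y$ through $\rho$. The kernel of this action is
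    normal in $\Gamma$, so it contains $u(x)$ and $l(x)$ for every multiple $x$
    of $m$. Let $n$ be prime to $N$ with $n\equiv1\pmod{km}$, and write $n=1-kx$
    with $m\mid x$. Direct multiplication gives
    \begin{equation*}
      l(k)\,u(x)\,l(-k)=l(-k^{2}x/n)\,\diag(n,n^{-1})\,u(x/n).
    \end{equation*}
    Therefore $\diag(n,n^{-1})$ acts trivially on $Y$, and so does
    $\sigma_{n}(S)S^{-1}$.

    For $a\in\Irr(\mcB)$, the vector $y=\dim(\mcB')\,e\cdot a$ lies in $Y$ and
    has integer coordinates. Since $Sy\in Y$, we get
    $\sigma_{n}(Sy)=\sigma_{n}(S)y=Sy$. The coordinate of $Sy$ at
    $b\in\Irr(\mcB)$ is $\dim(\mcB')S_{ab}$. So $\tilde{s}_{ab}=S_{ab}/S_{00}$ is
    fixed by every such $\sigma_{n}$. It is an algebraic integer, and hence lies
    in $\mbbZ[\zeta_{km}]$.
  \end{proof}

  The factor $2$ cannot be dropped. The rank 4 category
  $\mcC(\mathfrak{sl}(2),8)_{ad}$ of \cite{Br} has $m=4$ and an object of
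  dimension $1+\sqrt2$.

\section{Rank-finiteness}
  Landau's argument applies to \eqref{Plancherel} when the $f_{E}$ are integers.
  In general it fails because a small formal codegree may have a huge conjugate.
  The next proposition shows that this is the only difficulty.

  \begin{proposition}
    \label{Landau}
    Let $A,b\geq1$ and put $B=(Ar)^{(br)^{r}}$. Suppose that
    $\sigma(f_{E})\leq(Af_{E})^{b}$ for all $\sigma\in G$ and all $E$ with
    $f_{E}\leq B$. Then $\FPdim(\mcC)\leq B$.
  \end{proposition}
  \begin{proof}
    Put $M_{0}=1$ and $M_{k+1}=(ArM_{k}^{r})^{b}$. This sequence increases, and
    $M_{k}\leq(Ar)^{(br)^{k}}$. Starting from $\mcE_{0}=\emptyset$, we construct
    strictly increasing Galois-stable sets $\mcE_{k}\subset\mcE$ on which
    $f_{E}\leq M_{k}$.

    Suppose that $\mcE_{k}\neq\mcE$, so that $k<r$. The product of the $f_{E}$
    over $\mcE_{k}$ is a positive integer at most $M_{k}^{r}$. It is a
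    denominator for the rational number $\sum_{E\in\mcE_{k}}\dim E/f_{E}$. Hence
    \begin{equation*}
      \sum_{E\notin\mcE_{k}}\frac{\dim E}{f_{E}}\geq M_{k}^{-r}.
    \end{equation*}
    As $\sum_{E}\dim E\leq r$, some $E\notin\mcE_{k}$ has
    $f_{E}\leq rM_{k}^{r}\leq B$. By hypothesis all conjugates of $f_{E}$ are at
    most $M_{k+1}$, and we adjoin the Galois orbit of $E$. The process exhausts
    $\mcE$ in at most $r$ steps, so $f_{P}\leq M_{r}\leq B$.
  \end{proof}

  Replacing $E$ by $\sigma E$ in \eqref{PF} gives
  \begin{equation}
    \label{Conjugate}
    \sigma(f_{E})\leq\FPdim(V_{\sigma^{-1}})\,f_{E}.
  \end{equation}
  So we need to control the objects $V_{\sigma}$. For this we use the following
  consequence of the Schmidt subspace theorem. Here $h$ is the absolute
  logarithmic Weil height.

  \begin{theorem}[Corvaja--Zannier \cite{CZ}]
    \label{GCD}
    Let $K$ be a number field and $\varepsilon>0$. For all but finitely many
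    pairs $(\mu,\mu')$ of multiplicatively independent units of $\mcO_{K}$, the
    norm of the ideal $(\mu-1,\mu'-1)$ is at most
    $\exp(\varepsilon\max\{h(\mu),h(\mu')\})$.
  \end{theorem}

  The next step does not require the category to be odd.

  \begin{proposition}
    \label{IndexTwo}
    Fix $K$ and $r$. There is a constant $B(K,r)$ with the following property. If
    $\mcC$ has rank $r$, dimension field $K$ and $\FPdim(\mcC)>B(K,r)$, then $G$
    has a subgroup $H$ of index at most $2$ such that, for each $\sigma\in H$,
    the object $F(V_{\sigma})$ lies in a proper fusion subcategory of $\mcC$.
  \end{proposition}
  \begin{proof}
    For $E\neq P$ and $\sigma\in G$ put
    \begin{equation*}
      \mu_{\sigma}(E)=\frac{\lambda_{\sigma}(E)}{\lambda_{\sigma}(P)}
      =\frac{f_{E}/f_{P}}{\sigma(f_{E}/f_{P})},
    \end{equation*}
    and let $M_{E}$ be the group generated by these units as $\sigma$ varies.
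    They are positive, so $M_{E}$ is a free abelian group. They satisfy
    \begin{equation}
      \label{Cocycle}
      \mu_{\sigma\sigma'}(E)=\mu_{\sigma}(E)\,\sigma(\mu_{\sigma'}(E)),
    \end{equation}
    so $M_{E}$ is stable under $G$.

    \textbf{Case 1:} Some $M_{E}$ has rank at most $1$.

    The kernel $H$ of the action of $G$ on $M_{E}$ has index at most $2$. By
    \eqref{Cocycle}, the map $\sigma\mapsto\mu_{\sigma}(E)$ is a homomorphism
    from the finite group $H$ to the torsion-free group $M_{E}$. So it is
    trivial, and
    \begin{equation*}
      \lambda_{\sigma}(E)=\lambda_{\sigma}(P)=\FPdim(V_{\sigma})\qquad(\sigma\in H).
    \end{equation*}
    Thus the Frobenius-Perron eigenvalue of the fusion matrix of $F(V_{\sigma})$
    is not simple, and the matrix is reducible. It would be irreducible if every
    simple object occurred in a tensor power of $F(V_{\sigma})$. Hence
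    $F(V_{\sigma})$ generates a proper fusion subcategory.

    \textbf{Case 2:} Every $M_{E}$ has rank at least $2$.

    We show that $D=\FPdim(\mcC)$ is then bounded in terms of $K$ and $r$. For
    each $E\neq P$ choose $\sigma,\sigma'$ such that $\mu_{\sigma}(E)$ and
    $\mu_{\sigma'}(E)$ are multiplicatively independent. Let $n_{E}$ be the norm
    of the ideal
    \begin{equation*}
      \bigl(\mu_{\sigma}(E)-1,\ \mu_{\sigma'}(E)-1\bigr)
      =\bigl(\lambda_{\sigma}(P)-\lambda_{\sigma}(E),\ \lambda_{\sigma'}(P)-\lambda_{\sigma'}(E)\bigr)
    \end{equation*}
    of $\mcO_{K}$. By \eqref{Size}, all conjugates of the two units are at most
    $(rD)^{2}$, so their heights are at most $2\log(rD)$. Theorem \ref{GCD} with
    $\varepsilon=1/(4r^{2})$ gives a constant $C=C(K,r)\geq1$ such that
    \begin{equation*}
      n_{E}\leq C\,(rD)^{1/(2r^{2})}.
    \end{equation*}

    An ideal contains its norm. So there are $\alpha,\alpha'\in\mcO_{K}$ for
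    which the central element
    \begin{equation*}
      z_{E}=\alpha\bigl(F(V_{\sigma})-\lambda_{\sigma}(E)\bigr)
      +\alpha'\bigl(F(V_{\sigma'})-\lambda_{\sigma'}(E)\bigr)
    \end{equation*}
    of $\Gr(\mcC)\otimes\mcO_{K}$ acts by $n_{E}$ on $P$. It acts by $0$ on $E$.
    The product $z=\prod_{E\neq P}z_{E}$ acts on $P$ by
    $n=\prod_{E\neq P}n_{E}$ and annihilates every other irreducible
    representation. By \eqref{Plancherel}, $n/f_{P}=\tau(z)$ lies in $\mcO_{K}$.
    All conjugates of $f_{P}$ are at least $1$, and $[K:\mbbQ]\leq r$. Therefore
    \begin{equation*}
      D=f_{P}\leq\mathrm{Norm}_{K/\mbbQ}(f_{P})\leq n^{r}\leq C^{r^{2}}(rD)^{1/2}.
    \end{equation*}
    So $D\leq rC^{2r^{2}}$, and we take this number for $B(K,r)$.
  \end{proof}

  \begin{proposition}
    \label{FixedField}
    Fix a number field $L$. The Frobenius-Perron dimension of an odd category of
    rank $r$ with $K\subset L$ is bounded in terms of $L$ and $r$.
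  \end{proposition}
  \begin{proof}
    We use induction on the rank, the case of rank 1 being trivial. Let $A\geq1$
    be a bound for all smaller ranks. Proper fusion subcategories of $\mcC$ are
    odd and have dimensions in $L$, so $A$ applies to them. The field $L$ has
    finitely many subfields. So we may fix $K$ and assume that
    $\FPdim(\mcC)>B(K,r)$. Let $H$ be the subgroup given by Proposition
    \ref{IndexTwo}.

    We claim that
    \begin{equation}
      \label{BoundOnH}
      \FPdim(V_{\sigma})\leq A\qquad(\sigma\in H).
    \end{equation}
    Write $\sigma=\sigma_{n}^{-1}$ with $n>0$ prime to $N$. The object
    $F(V_{\sigma})=\bigoplus_{X}\nu_{n}(X)X$ lies in a proper fusion subcategory
    $\mcD$, so the sum may be taken over $\Irr(\mcD)$. The indicators can be
    computed in $\mcD$, and $n$ is prime to the exponent of $\mcD$. This object
    is therefore also the one which Theorem \ref{IndicatorObject} attaches to
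    $\mcD$ and $n$; if $\mcD$ has rank 1, it is $\mbbI$. By \eqref{PF} for
    $\mcD$, its Frobenius-Perron dimension is at most $\FPdim(\mcD)\leq A$. This
    proves the claim.

    \textbf{Case 1:} $\sigma_{2}\in H$.

    Corollary \ref{Odd}(2) and \eqref{BoundOnH} give
    $\FPdim(V_{\sigma})\leq A^{2}$ for all $\sigma\in G$. By \eqref{Conjugate},
    $\sigma(f_{E})\leq A^{2}f_{E}$ for all $\sigma$ and $E$.

    \textbf{Case 2:} $\sigma_{2}\notin H$.

    Now $G=H\cup H\sigma_{2}$. For $\sigma\in H$, inequalities \eqref{Conjugate}
    and \eqref{BoundOnH} give $\sigma(f_{E})\leq Af_{E}$. Together with Corollary
    \ref{Odd}(1) they also give
    $\sigma\sigma_{2}(f_{E})\leq A\,\sigma_{2}(f_{E})\leq Arf_{E}^{2}$.

    In both cases $\sigma(f_{E})\leq(Arf_{E})^{2}$ for all $\sigma\in G$ and all
    $E$. Proposition \ref{Landau} now bounds $\FPdim(\mcC)$.
  \end{proof}

  The bound just obtained is ineffective, because Theorem \ref{GCD} is. We now
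  let the field vary. If the Frobenius element at $2$ generates $G$, no
  Diophantine input is needed.

  \begin{proposition}
    \label{Inert}
    Let $\mcC$ be odd and put $g=[K:\mbbQ]$. If $\sigma_{2}$ generates $G$, then
    \begin{equation*}
      \FPdim(\mcC)\leq r^{2(2^{g-1}r)^{r}}.
    \end{equation*}
    The hypothesis holds if $g$ is $1$ or a prime. In particular it holds if
    $\mcC$ has at most three self-dual simple objects.
  \end{proposition}
  \begin{proof}
    By \eqref{Iterate}, Proposition \ref{Landau} applies with $A=r$ and
    $b=2^{g-1}$. The other two assertions follow from Corollary \ref{Odd}(3).
  \end{proof}

  To go further we show that characters of large conductor barely move the
  numbers $1/f_{E}$. The idea is the same as in the estimates for sums of roots
  of unity in \cite{O1,La,Sc1}. View a character $\chi$ of $G$ as a Dirichlet
  character, let $\varphi$ be Euler's function, and put
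  \begin{equation*}
    x_{E}^{\chi}=\frac{1}{|G|}\sum_{\sigma\in G}\frac{\chi(\sigma)}{\sigma(f_{E})}.
  \end{equation*}

  \begin{proposition}
    \label{Gauss}
    If $\chi$ has conductor $c$, then
    $\sum_{E}|x_{E}^{\chi}|^{2}\leq c/\varphi(c)^{2}$.
  \end{proposition}
  \begin{proof}
    Let $\Delta$ be the average of the diagonal matrices
    $\overline{\chi(n)}\,T^{n}$ over $n\in(\mbbZ/N\mbbZ)^{\times}$. If
    $\theta_{W}$ has order $m$, the entry of $\Delta$ at $W$ vanishes unless
    $c\mid m$. In that case it is a Gauss sum modulo $m$ divided by $\varphi(m)$,
    so its absolute value is at most $\sqrt{c}/\varphi(c)$. By \eqref{STnS} and
    \eqref{Induction}, $(ST^{n}S)_{Z_{E},0}=1/\sigma_{n}^{-1}(f_{E})$. Hence
    $x_{E}^{\chi}=(S\Delta S)_{Z_{E},0}$, and the claim follows because $S$ is
    unitary.
  \end{proof}

  \begin{proposition}
    \label{Conductor}
    Put $B_{r}=(2r^{3})^{(2^{r}r)^{r}}$ and $c_{r}=(8r^{2}B_{r})^{4}$. Suppose
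    that $\mcC$ is odd and $\FPdim(\mcC)>B_{r}$. Then $K$ contains a field other
    than $\mbbQ$, of conductor less than $c_{r}$, in which $2$ splits completely.
  \end{proposition}
  \begin{proof}
    Suppose not. Then every nontrivial character of $G/\langle\sigma_{2}\rangle$
    has conductor at least $c_{r}$. Fix $E$ with $f_{E}\leq B_{r}$, and let
    $y(\sigma)$ be the average of $1/\sigma'(f_{E})$ over
    $\sigma'\in\sigma\langle\sigma_{2}\rangle$. By Fourier inversion,
    \begin{equation*}
      y(\sigma)=\sum_{\chi(\sigma_{2})=1}\overline{\chi(\sigma)}\,x_{E}^{\chi}.
    \end{equation*}
    For all $c$ one has $\varphi(c)\geq c^{3/4}/2$. So Proposition \ref{Gauss}
    gives
    \begin{equation*}
      |y(\sigma)-y(1)|\leq4r\,c_{r}^{-1/4}=\frac{1}{2rB_{r}}.
    \end{equation*}
    Since $y(1)\geq1/(rf_{E})$, we get $y(\sigma)\geq1/(2rf_{E})$ for all
    $\sigma$. Thus each coset of $\langle\sigma_{2}\rangle$ contains an element
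    $\sigma'$ with $\sigma'(f_{E})\leq2rf_{E}$. By \eqref{Iterate}, every
    conjugate of $f_{E}$ is at most $(2r^{2}f_{E})^{2^{r}}$. Proposition
    \ref{Landau} then gives $\FPdim(\mcC)\leq B_{r}$, a contradiction.
  \end{proof}

  \begin{proposition}
    \label{RankFive}
    Odd categories of rank at most $5$ have bounded Frobenius-Perron dimension.
  \end{proposition}
  \begin{proof}
    By Proposition \ref{Inert} and Corollary \ref{Odd}(3), we may assume that
    $|G|=4$ and that $\sigma_{2}$ has order $2$. The fixed field of $\sigma_{2}$
    is a real quadratic field in which $2$ splits. Its character $\chi$ has
    square-free conductor $c\equiv1\pmod 8$, so
    \begin{equation*}
      \frac{c}{\varphi(c)^{2}}=\prod_{p\mid c}\frac{p}{(p-1)^{2}}\leq\frac{33}{400}.
    \end{equation*}
    Indeed, the only odd square-free $c>1$ giving a larger value are
    $3,5,7,11,13,15$ and $21$.

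    The set $\mcE$ consists of the four conjugates of the dimension character
    and at most one further character. If there is a fifth character, its formal
    codegree $f$ is an integer greater than $1$. By \eqref{Induction} it divides
    $\dim(\mcC)$, so it is odd and $f\geq3$.

    The four conjugates form two orbits under $\sigma_{2}$. Let $y$ and $y'$ be
    the sums of $1/f_{E}$ over these orbits. Then $y+y'\geq2/3$ by
    \eqref{Plancherel}. For each of the four conjugates,
    $x_{E}^{\chi}=\pm(y-y')/4$. So Proposition \ref{Gauss} gives
    $|y-y'|\leq\sqrt{33}/10<0.575$, and hence $y,y'>1/22$. Each orbit therefore
    contains some $E$ with $f_{E}<44$. By Corollary \ref{Odd}(1), all four
    codegrees are at most $5\cdot44^{2}$. The remaining codegree, if any, is
    rational. So Proposition \ref{Landau} applies with $A=5\cdot44^{2}$ and $b=1$.
  \end{proof}

  We can now state the main result in full.

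  \begin{theorem}
    \label{Main}
    Fix $r$. Up to equivalence, there are only finitely many odd spherical fusion
    categories $\mcC$ of rank $r$ in each of the following classes.
    \begin{enumerate}
      \item The dimensions of $\mcC$ lie in a given number field.
      \item The dimension field of $\mcC$ has prime degree.
      \item The dimension field of $\mcC$ has prime power conductor.
      \item $\mcC$ has at most three self-dual simple objects.
      \item $\mcC$ is arbitrary and $r\leq5$.
    \end{enumerate}
    In classes \textup{(2)}, \textup{(4)} and \textup{(5)} the bound on
    $\FPdim(\mcC)$ is explicit.
  \end{theorem}
  \begin{proof}
    Class (1) is Proposition \ref{FixedField}, classes (2) and (4) are covered by
    Proposition \ref{Inert}, and class (5) is Proposition \ref{RankFive}. For
    (3), let the conductor of $K$ be a power of $p$. By Proposition
    \ref{Conductor}, either $\FPdim(\mcC)\leq B_{r}$ or $p<c_{r}$. For each $p$,
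    only finitely many abelian fields of degree at most $r$ have $p$-power
    conductor. So (3) follows from (1).
  \end{proof}

  \begin{remark}
    In the proof of (1), oddness is needed only for Corollary \ref{Odd}, and the
    field is fixed only in order to apply Theorem \ref{GCD}. A version of
    Proposition \ref{IndexTwo} with a constant independent of $K$ would give
    rank-finiteness for all odd spherical fusion categories. In even dimension we
    know of no substitute for Corollary \ref{Odd}.
  \end{remark}

\end{document}
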